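\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\va{\vert\alpha\vert}

\begin{document}

\title[Lasserre's conditions for a sum of squares]{A short proof of Lasserre's conditions for a polynomial to be a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lasserre's sufficient conditions on the coefficients of a real polynomial for it to be a sum of squares (s.o.s.). It rests on one observation: if each of finitely many nonnegative polynomials is a nonzero s.o.s.\ plus a nonnegative combination of these same polynomials, then all of them are s.o.s. The only other ingredients are the expansion of $(u\pm v)^2$ and the arithmetic-geometric mean inequality for real numbers.
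\end{abstract}

\maketitle

\section{Introduction}

Membership in the cone $\Sigma^2_d$ of sums of squares (s.o.s.) of degree at most $2d$ is usually tested by semidefinite programming. Lasserre \cite[Theorem 3]{lasserre} found a polyhedral subcone in which membership can be read off the coefficients: $f$ is s.o.s.\ whenever its constant term and its coefficients of $X_1^{2d},\ldots,X_n^{2d}$ outweigh those of its terms that are not squares. His proof passes to the dual cone, uses three lemmas on moment matrices that build on Lasserre and Netzer \cite{netzer}, and ends with the Budan--Fourier theorem.

The simplest proof we know of in the literature is that of Ghasemi and Marshall \cite[\S2]{gm2}; see also Fidalgo and Kovacec \cite{fk} and Ghasemi and Marshall \cite{gm1}. It treats the terms of $f$ one at a time. All the difficulty then lies in the theorem of Hurwitz \cite{hurwitz} and Reznick \cite{reznick1,reznick2} that $\sum_i\alpha_iX_i^{2d}-2d\,X^\alpha$ is s.o.s.\ when $\va=2d$. Hurwitz obtained this from an identity between symmetrized monomials in $2d$ variables; for a modern version see Frenkel and Horv\'ath \cite{fh}.

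The other route is to cut $X^\alpha$ in two halves, which expresses such a form through a square and two more forms of the same kind. The obstacle is that these relations are {\it circular}. Reznick \cite[\S4]{reznick2} overcomes it with a combinatorial lemma showing that the matrix of the relations has a nonnegative inverse. Ghasemi and Marshall argue by induction on the number of variables, in two cases. Either some cut removes a variable from each half, or the form is binary. In the second case they invoke the theorem that nonnegative binary forms are s.o.s., or else iterate a different cut until a form recurs. A change of variables then handles the opposite sign of $X^\alpha$.

In this note we show that the circularity needs no analysis. The polynomials involved are already known to be {\it nonnegative}, and this alone makes every pivot positive when the relations are solved by substitution (Lemma \ref{elim}). One cut therefore serves for all monomials and both signs. The induction on the number of variables, the separate theory of binary forms and the combinatorics of the matrix all disappear, and no duality is used.

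The cutting identity and the term-by-term treatment of $f$ are taken from the works above. The linear algebra behind Lemma \ref{elim} is also classical: if $C$ is a nonnegative matrix and $v>Cv$ for some vector $v\geq0$, then $I-C$ has a nonnegative inverse; see Berman and Plemmons \cite[Chapter 6]{bp}. Our contribution is to let the values of the polynomials themselves play the role of $v$. None of the cited results is assumed in the proofs.

\section{The conditions}

Fix $d\geq1$ and $X=(X_1,\ldots,X_n)$. For $\alpha\in\N^n$ write $X^\alpha:=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ and $\va:=\alpha_1+\cdots+\alpha_n$. The space $\R[X]_{2d}$ consists of the polynomials $f=\sum_{\va\leq2d}f_\alpha X^\alpha$, and $\Sigma^2_d$ of those among them that are s.o.s. We denote the constant term of $f$ by $f_0$ and its coefficient of $X_i^{2k}$ by $f_{i2k}$.

We need one preliminary result.

\begin{lemma}
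\label{elim}
Let $g_1,\ldots,g_m\in\R[X]$ be nonnegative on $\R^n$, and suppose that
\begin{equation}
\label{system}
g_j\,=\,\sigma_j+\sum_{k=1}^m c_{jk}\,g_k,\qquad j=1,\ldots,m,
\end{equation}
where each $\sigma_j$ is a nonzero s.o.s.\ and each $c_{jk}$ is a nonnegative real number. Then every $g_j$ is s.o.s.
\end{lemma}

The proof is in \S\ref{proof-elim}.

\subsection{Lasserre's theorem and its corollaries}

Let $\Gamma$ be the set of exponents $\alpha\in\N^n$ with $\va\leq2d$ and all entries even.

\begin{theorem}[{Lasserre \cite[Theorem 3]{lasserre}}]
\label{main}
Every $f\in\R[X]_{2d}$ that satisfies
\begin{align}
\label{cond1}
f_0\,&\geq\,\sum_{\alpha\notin\Gamma}\vert f_\alpha\vert-\sum_{\alpha\in\Gamma}\min[0,f_\alpha],\\
\label{cond2}
\min_{i=1,\ldots,n}f_{i2d}\,&\geq\,\sum_{\alpha\notin\Gamma}\vert f_\alpha\vert\,\frac{\va}{2d}-\sum_{\alpha\in\Gamma}\min[0,f_\alpha]\,\frac{\va}{2d}
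\end{align}
belongs to $\Sigma^2_d$.
\end{theorem}

The proof is in \S\ref{proof-main}. Let $\Delta$ be the set of $\alpha$ for which $f_\alpha X^\alpha$ is not a square; that is, either $\alpha\notin\Gamma$ and $f_\alpha\neq0$, or $\alpha\in\Gamma$ and $f_\alpha<0$. Then \eqref{cond1}--\eqref{cond2} read
\begin{equation}
\label{cond}
f_0\,\geq\,\sum_{\alpha\in\Delta}\vert f_\alpha\vert,\qquad
f_{i2d}\,\geq\,\sum_{\alpha\in\Delta}\vert f_\alpha\vert\,\frac{\va}{2d},\quad i=1,\ldots,n.
\end{equation}
In particular the terms $f_0$ and $f_{i2d}X_i^{2d}$ are squares, so their exponents are not in $\Delta$. It thus makes no difference whether these terms are included in the sums in \eqref{cond1}--\eqref{cond2}.

The two other criteria of \cite{lasserre} follow directly from Theorem \ref{main}.

\begin{corollary}[{Lasserre \cite[Corollaries 4 and 5]{lasserre}}]
\label{coro}
Let $f\in\R[X]_{2d}$, and put $\Delta_k:=\{\alpha\in\Delta:\,2k-1\leq\va\leq2k\}$.

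{\rm (a)} $f\in\Sigma^2_d$ provided that, for every $k=1,\ldots,d$,
\[
\frac{f_0}{d}\,\geq\,\sum_{\alpha\in\Delta_k}\vert f_\alpha\vert
\qquad\mbox{and}\qquad
\min_{i=1,\ldots,n}f_{i2k}\,\geq\,\sum_{\alpha\in\Delta_k}\vert f_\alpha\vert\,\frac{\va}{2k}.
\]

{\rm (b)} $f+M\in\Sigma^2_d$ for some $M\geq0$ provided that
\[
\min_{i=1,\ldots,n}f_{i2d}\,>\,\sum_{\alpha\in\Delta;\ \va=2d}\vert f_\alpha\vert.
\]
\end{corollary}

The proof is in \S\ref{proof-coro}.

\section{Proofs}

\subsection{Proof of Lemma \ref{elim}}
\label{proof-elim}

We use induction on $m$, the case $m=0$ being empty. At a point $x$ with $\sigma_m(x)>0$, the last equation of \eqref{system} gives $(1-c_{mm})\,g_m(x)\geq\sigma_m(x)>0$. As $g_m(x)\geq0$, we get $1-c_{mm}>0$, and
\begin{equation}
\label{solve}
g_m\,=\,\frac{1}{1-c_{mm}}\Big(\sigma_m+\sum_{k<m}c_{mk}\,g_k\Big).
\end{equation}
Substitute this in the other equations. A s.o.s.\ is added to each $\sigma_j$, which therefore stays nonzero, and a nonnegative number is added to each $c_{jk}$, $k<m$. So $g_1,\ldots,g_{m-1}$ are s.o.s.\ by induction, and then $g_m$ is s.o.s.\ by \eqref{solve}. \qed

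\subsection{Proof of Theorem \ref{main}}
\label{proof-main}

Put $X_0:=1$, and for $\va\leq2d$ put
\[
\alpha_0:=2d-\va,\qquad A_\alpha\,:=\,\sum_{i=0}^n\frac{\alpha_i}{2d}\,X_i^{2d}.
\]
Let $G$ be the finite set of nonzero polynomials of the form $A_\alpha\pm X^\alpha$. Its members are nonnegative on $\R^n$, by the arithmetic-geometric mean inequality.

\medskip
$\bullet$ {\it The members of $G$ are s.o.s.} Write $X^\alpha=X_{i_1}\cdots X_{i_{2d}}$ with $0\leq i_1\leq\cdots\leq i_{2d}\leq n$. Let $X^\beta$ be the product of the first $d$ factors and $X^\gamma$ that of the last $d$. Since $2A_\alpha=A_{2\beta}+A_{2\gamma}$,
\begin{equation}
\label{cut}
A_\alpha\pm X^\alpha\,=\,\tfrac12\,(X^\beta\pm X^\gamma)^2+\tfrac12\,(A_{2\beta}-X^{2\beta})+\tfrac12\,(A_{2\gamma}-X^{2\gamma}).
\end{equation}
The last two brackets lie in $G\cup\{0\}$. If the square is zero, then the sign is minus and the two halves coincide, so $i_1=i_{d+1}\geq i_d=i_{2d}$; all the factors are then equal and the left side is zero. Hence \eqref{cut} provides a system \eqref{system} for the members of $G$, and Lemma \ref{elim} applies.

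\medskip
$\bullet$ {\it $f$ is s.o.s.} By the first step,
\[
s\,:=\,\sum_{\alpha\in\Delta}\big(\vert f_\alpha\vert\,A_\alpha+f_\alpha X^\alpha\big)
\]
is s.o.s. In $f-s$ the terms with exponent in $\Delta$ cancel, and the coefficients of $1$ and of $X_i^{2d}$, $i=1,\ldots,n$, are
\begin{equation}
\label{sharp}
f_0-\sum_{\alpha\in\Delta}\vert f_\alpha\vert\,\frac{\alpha_0}{2d}\,\geq\,0
\qquad\mbox{and}\qquad
f_{i2d}-\sum_{\alpha\in\Delta}\vert f_\alpha\vert\,\frac{\alpha_i}{2d}\,\geq\,0,
\end{equation}
by \eqref{cond} together with $\alpha_0\leq2d$ and $\alpha_i\leq\va$. Every other term of $f-s$ is a term of $f$ with exponent outside $\Delta$, hence a square. So $f-s$ is s.o.s., and $f\in\Sigma^2_d$. \qed

\begin{remark}
The proof uses the hypotheses only through the weaker inequalities \eqref{sharp}, and it produces only squares of binomials and monomials. It therefore also gives the sharper form of the theorem due to Ghasemi and Marshall \cite[Corollary 2.5]{gm2}. Its first step contains the Hurwitz--Reznick theorem.
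\end{remark}

\begin{remark}
The proof is constructive. For instance, let $n=1$, $d=3$, $g_1=A_2-X^2$ and $g_2=A_4-X^4$. Then \eqref{cut} gives the circular pair
\[
2g_1=(1-X^2)^2+g_2,\qquad 2g_2=(X-X^3)^2+g_1,
\]
and eliminating $g_2$ yields $3g_1=2-3X^2+X^6=2(1-X^2)^2+(X-X^3)^2$. The arithmetic-geometric mean inequality serves only to guarantee positive pivots. By itself it does not imply that a polynomial is s.o.s., as is shown by Motzkin's polynomial $1+X_1^4X_2^2+X_1^2X_2^4-3X_1^2X_2^2$; see \cite{motzkin}.
\end{remark}

\subsection{Proof of Corollary \ref{coro}}
\label{proof-coro}

(a) The polynomial $f$ is the sum over $k=1,\ldots,d$ of
\[
\frac{f_0}{d}+\sum_{2k-1\leq\va\leq2k}f_\alpha X^\alpha,
\]
and the $k$-th summand satisfies \eqref{cond} with $k$ in place of $d$.

(b) The coefficients of $f(tX)$ are $t^{\va}f_\alpha$. Comparing the terms in $t^{2d}$ shows that $f(tX)$ satisfies \eqref{cond2} for some large $t>0$. Adding a large constant $M$ secures \eqref{cond1} and does not affect \eqref{cond2}. So $f(tX)+M\in\Sigma^2_d$, and it remains to replace $X$ by $X/t$. \qed

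\end{document}
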